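\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\newtheorem*{introCrit}{Theorem \ref{thm:criterion}}
\newtheorem*{introSS}{Theorem \ref{thm:semisimple}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
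\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\sVect}{sVect}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\title{Non-semisimple WRT representations with a kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cA$ be a modular category, possibly non-semisimple. Suppose that the composition factors of the projective cover of its unit generate a semisimple tensor subcategory. We prove that the mapping class group representations of the associated 3-TQFT are unfaithful in every genus beyond an explicit bound. This applies to symplectic fermions, to the ribbon Drinfeld doubles of all finite-dimensional triangular Hopf algebras, and to everything obtained from these and from semisimple categories by products and gauging.

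When such an $\cA$ is not semisimple, every Dehn twist acts with infinite order. Finite order of Dehn twists is therefore not the only obstruction to faithfulness. The small quantum group of $\mathfrak{sl}_2$ is not covered by our hypothesis.
\end{abstract}
\tableofcontents

\section{Introduction}
A modular category $\cA$ gives a projective representation $\rho_g$ of the mapping class group $\Mod(\Sigma_g)$ in every genus \cite{Lyu, DGGPR, DGGPR2}. For semisimple $\cA$ these are the Witten--Reshetikhin--Turaev representations. They are never faithful for $g\geq 1$, because Dehn twists act with finite order.

This obstruction can disappear without semisimplicity, which is one of the main attractions of the non-semisimple theories. Ha\"ioun \cite{Hai} lists the absence of a known kernel among the signs of their strength. M\"uller and Woike \cite{MW} report a widely shared idea, which we may phrase as follows:
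\begin{quote}\it\centering
A quantum representation fails to be faithful mainly because Dehn twists act with finite order.
\end{quote}
We show that this fails for a large class of modular categories, defined by a condition on a single object. The proof answers three questions. First:
\begin{quote}\it\centering
Where can a kernel come from, if no power of a Dehn twist acts trivially?
\end{quote}
If the state space splits into finitely many sectors permuted by the mapping class group, it is enough to find a kernel in each sector separately. Different sectors may use different twists. This is a form of Long's lemma \cite{Long}, see Lemma \ref{lem:long}. Next:
\begin{quote}\it\centering
Which sectors does a modular category provide?
\end{quote}
A symmetric fusion subcategory with trivial twist measures the holonomy of a flat bundle with finite structure group. In large genus every such bundle is trivial on some handle. This is the content of Section \ref{sec:sectors}. Finally:
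\begin{quote}\it\centering
Why should the twist around that handle have finite order on that sector?
\end{quote}
A handle contributes the coend of $\cA$ to the state space. In Section \ref{sec:coend} we prove that, under our hypothesis, the part of the coend with trivial holonomy is semisimple.

\subsection{Context}
\paragraph{Non-semisimple TQFTs}
The representations $\rho_g$ were constructed by Lyubashenko \cite{Lyu}. De Renzi, Gainutdinov, Geer, Patureau-Mirand and Runkel extended them to a non-compact 3-TQFT \cite{DGGPR, DGGPR2}. Ha\"ioun \cite{Hai} realized this TQFT as a boundary condition to non-semisimple Crane--Yetter theory, with state spaces the admissible skein modules of handlebodies. We work in this skein description.

\paragraph{Dehn twists}
For the small quantum group of $\mathfrak{sl}_2$, all Dehn twists have infinite order \cite{DGGPR2}. For general $\cA$, M\"uller and Woike \cite{MW} express the order of a Dehn twist through the ribbon twist of $\cA$. They also determine when the whole Torelli group, or the whole Johnson kernel, acts trivially. These results concern the full state space. We apply the same kind of computation to one sector at a time.

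\paragraph{Homological representations}
The simplest non-semisimple theories are homological. Kerler \cite{Ker} obtained the exterior algebra on $H_1(\Sigma_g)$ from the Hennings construction, and the Torelli group acts trivially on it. Twisted coefficients can detect separating twists and still leave a kernel, as Suzuki \cite{Suz} showed for the Magnus representation. Our theorem is a quantum counterpart of this phenomenon. Its proof does not need a homological model.

\subsection{Results}
We work over $\mathbb C$. Write $P_\unit$ for the projective cover of the unit, and $\cE_\cA$ for the tensor subcategory generated by the composition factors of $P_\unit$. We say that $\cA$ is \textbf{of fermionic type} if $\cE_\cA$ is semisimple. This condition does not involve the braiding.

\paragraph{A kernel in large genus}
Our main result is the following.
\begin{introMain}
Let $\cA$ be a modular category of fermionic type. The Frobenius--Perron dimension $d$ of $\cE_\cA$ is an integer. Let $g\geq \max(2,2d-1)$.
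\begin{enumerate}
\item The kernel of $\rho_g$ contains a non-abelian free group generated by pseudo-Anosov classes. It can be chosen inside any given infinite normal subgroup of $\Mod(\Sigma_g)$, for instance any term of the Johnson filtration.
\item If $\cA$ is not semisimple, the Dehn twist along every essential simple closed curve has infinite order under $\rho_g$.
\end{enumerate}
\end{introMain}
The categories listed in the abstract are shown to be of fermionic type in Section \ref{ssec:examples}. For symplectic fermions the conclusion holds for all $g\geq2$.

\paragraph{A criterion for any modular category}
Let $\cE\subseteq\cA$ be a symmetric fusion subcategory with trivial twist. It determines a finite group $G$ and a subobject $\cL^0$ of the coend of $\cA$, which we call the untwisted coend.
\begin{introCrit}
If the twist of $\cL^0$ has finite order, then $\rho_g$ has infinite kernel for all $g\geq\max(2,2|G|-1)$.
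\end{introCrit}

\paragraph{Semisimplicity of the untwisted coend}
The algebraic part of the paper verifies this criterion.
\begin{introSS}
Let $\cA$ be of fermionic type. Then $\cE_\cA$ is symmetric with trivial twist. The simple objects of its centralizer generate a fusion subcategory, and this subcategory contains $\cL^0$.
\end{introSS}

\subsection{Future directions}
We do not decide whether some modular category gives a faithful representation in genus at least three. Two cases lie outside our result.

\paragraph{Small quantum groups}
For the small quantum group of $\mathfrak{sl}_2$, the composition factors of $P_\unit$ have non-semisimple tensor powers, and our theorem says nothing. It does show that this feature is necessary: any modular category whose representations are faithful in infinitely many genera must share it.

\paragraph{Small genus}
Our bound on the genus grows with $\cA$. We do not exclude that, for a fixed genus, a category of fermionic type with a very large group $G$ gives a faithful representation.

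\section{Background}
\subsection{Modular categories and their coend}
A \textbf{modular category} is a finite ribbon tensor category whose only transparent objects are sums of copies of $\unit$. We write $\theta$ for its twist. A \textbf{tensor subcategory} is a full subcategory containing $\unit$ and closed under sums, tensor products, duals and subquotients. It is a \textbf{fusion subcategory} if it is semisimple. The \textbf{centralizer} $\cC'$ of $\cC$ is the tensor subcategory of objects whose double braiding with every object of $\cC$ is the identity.

We use the following published results. A general reference is \cite{EGNO}.
\begin{description}
\item[(C1)] Every tensor subcategory $\cC$ of a modular category satisfies $\cC''=\cC$ \cite{Shi}.
\item[(C2)] In a ribbon fusion category $\cF$, the number $\dim\cF=\sum_Y d_Y^2$ is non-zero \cite{ENO}. Here $Y$ runs over the simple objects and $d_Y$ is the quantum dimension. The twist of $\cF$ has finite order, by Vafa's theorem \cite[Sec.~8.18]{EGNO}.
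\item[(C3)] A symmetric fusion category is equivalent to $\Rep(G,z)$ \cite{Del}. This is the category of representations of a finite group $G$ on super vector spaces, where a central element $z$ with $z^2=1$ acts by the parity operator.
\item[(C4)] A finite tensor category whose only simple object is $\unit$ is $\Vect$ \cite{EO}. Suppose that a finite tensor category has exactly two simple objects, both invertible, with trivial associator. Then it is tensor equivalent to the category of supermodules over an exterior algebra $\Lambda(x_1,\dots,x_n)$ on odd primitive generators, that is, to the modules over a Nichols Hopf algebra \cite{EG}.
\item[(C5)] A modular category contains a simple projective object \cite{GR}.
\end{description}

The \textbf{coend} $\cL=\int^{X\in\cA}X^*\otimes X$, with structure maps $\iota_X$, is a Hopf algebra in $\cA$ \cite{Lyu, KL}. Its product is induced by the tensor product of objects. Its coproduct is induced by the coevaluation, and its counit $\varepsilon$ by the evaluation. From the definition of the product and from dinaturality we get
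\begin{equation}\label{eq:coeff}
\im\iota_X\cdot\im\iota_Y=\im\iota_{X\otimes Y},\qquad
\im\iota_{X\oplus Y}=\im\iota_X+\im\iota_Y,\qquad
\im\iota_W\subseteq\im\iota_X ,
\end{equation}
where $W$ is any subquotient of $X$. For a tensor subcategory $\cC$, the sum $\cL_\cC=\sum_{X\in\cC}\im\iota_X$ is a sub-bialgebra of $\cL$, and an object of $\cC$.

Every object $Z$ is an $\cL$-module. The restriction of the action along $\iota_X$ is the double braiding of $Z$ and $X$, with one leg bent. Hence $Z\in\cC'$ if and only if $\cL_\cC$ acts on $Z$ through the counit.

Let $\cF$ be a fusion subcategory, with normalized Kirby color $\omega=(\dim\cF)^{-1}\sum_Yd_Y\,Y$. The character of $\omega$ is a morphism $\lambda:\unit\to\cL_\cF$. Strands colored in $\cF$ slide over $\omega$-colored loops. In algebraic terms,
\begin{equation}\label{eq:integral}
x\lambda=\lambda x=\varepsilon(x)\lambda\quad\text{on }\cL_\cF,\qquad \varepsilon(\lambda)=1 .
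\end{equation}
On an object $Z$, the element $\lambda$ acts by the endomorphism $e_Z$ given by an $\omega$-colored meridian.

\begin{lemma}\label{lem:projector}
The natural endomorphism $e$ is idempotent, and $e_Z=\id_Z$ if and only if $Z\in\cF'$. In particular, an indecomposable object with one composition factor in $\cF'$ lies in $\cF'$.
\end{lemma}
\begin{proof}
Sliding an $\cF$-colored strand over the meridian exchanges its overcrossing and its undercrossing with $Z$. So the image of $e_Z$ lies in $\cF'$. If $Z\in\cF'$, the meridian can be pulled off and evaluates to $1$. By naturality, $e_Z$ is therefore the identity on its own image. On an indecomposable object an idempotent is $0$ or the identity, and any composition factor tells which.
\end{proof}

\subsection{State spaces}
Let $\Sigma=\Sigma_g$ be a closed connected oriented surface. We write $V(\Sigma)$ for its state space in the TQFT of \cite{DGGPR}, and $\rho_g:\Mod(\Sigma)\to\PGL(V(\Sigma))$ for the induced representation. It is equivalent to Lyubashenko's \cite{DGGPR2}. We need two properties.
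\begin{description}
\item[(T1)] A closed $\cA$-colored ribbon graph in $\Sigma\times[0,1]$ acts on $V(\Sigma)$. This action respects skein relations and turns stacking into composition. Conjugation by $\rho_g(f)$ moves the graph by $f$.
\item[(T2)] Let $H$ be a handlebody bounding $\Sigma$. Then $V(\Sigma)$ is spanned by the $\cA$-colored ribbon graphs in $H$ having at least one projective edge, and these satisfy the admissible skein relations \cite[Prop.~4.11]{DGGPR}. A mapping class which extends to $H$ acts, up to a scalar, by moving these graphs.
\end{description}
By \cite[Sec.~6]{Hai} there are no further relations in (T2), but we will not need this.

\subsection{Normal subgroups}
The next lemma is due to Long \cite{Long} for the full mapping class group. We recall the standard argument for subgroups of finite index.
\begin{lemma}\label{lem:long}
Let $g\geq2$ and let $\Gamma\subseteq\Mod(\Sigma_g)$ be torsion-free of finite index. Every non-trivial normal subgroup $N$ of $\Gamma$ contains a non-abelian free group generated by pseudo-Anosov classes. If $N'$ is another non-trivial normal subgroup, then $[N,N']\neq1$, and so $N\cap N'\neq 1$.
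\end{lemma}
\begin{proof}
We use the structure theory of \cite{Iva}. The group $N$ is infinite. If it were reducible, its canonical reduction system would be a non-empty multicurve preserved by $\Gamma$, which is impossible. So $N$ contains a pseudo-Anosov class $f$.

The stabilizer of the pair of foliations of $f$ is virtually cyclic. Hence some $\Gamma$-conjugate $f'\in N$ has a different pair of foliations. Large powers of $f$ and $f'$ generate a free group of rank two. An element of infinite order commuting with $f$ has a power in common with $f$, so it cannot also commute with $f'$. Thus $N'$ does not centralize $N$.
\end{proof}

\section{Holonomy sectors}\label{sec:sectors}
In this section $\cA$ is any modular category, and $\cE\subseteq\cA$ is a symmetric fusion subcategory on which $\theta=\id$. By (C3) we have $\cE\simeq\Rep(G,z)$. As the twist is trivial, quantum traces in $\cE$ are supertraces, and $\dim\cE=|G|$. The symbols $\omega$, $\lambda$ and $e$ refer to $\cE$.

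\subsection{The decomposition of the state space}
Let $\Sigma^\circ$ be $\Sigma$ minus an open disk, and let $\pi$ be its fundamental group, which is free of rank $2g$. For a simple closed curve $\gamma\subset\Sigma^\circ$, let $e_\gamma$ be the operator on $V(\Sigma)$ given by $\gamma$ colored by $\omega$.

\begin{proposition}\label{prop:sectors}
There is a decomposition
$$V(\Sigma)=\bigoplus_{c\,\in\,\Hom(\pi,G)/G}V_c$$
whose non-zero summands are permuted by $\Mod(\Sigma)$. The operator $e_\gamma$ is the identity on $V_c$ if $c(\gamma)=1$, and is zero on $V_c$ otherwise.
\end{proposition}
\begin{proof}
Let $R$ be the skein algebra of $\cE$-colored graphs in $\Sigma^\circ\times[0,1]$. Since $\cE$ is symmetric with trivial twist, such a graph can be evaluated against a flat $G$-bundle, by inserting holonomies along its edges and contracting in $\sVect$. This defines an algebra map
$$R\longrightarrow\Fun(\Hom(\pi,G))^G .$$
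The surface $\Sigma^\circ$ is a disk with $2g$ bands. So $R$ is spanned by graphs with one coupon in the disk and one strand, colored by a simple object, in each band. This gives a surjection
$$\bigoplus_{Y_1,\dots,Y_{2g}}\Hom\big(\unit,\ Y_1^*\otimes Y_1\otimes\dots\otimes Y_{2g}^*\otimes Y_{2g}\big)\longrightarrow R .$$
The composite of the two maps is the Peter--Weyl isomorphism, up to a sign on each summand. Hence $R$ is the algebra of functions on the finite set $\Hom(\pi,G)/G$.

By (T1), $R$ acts on $V(\Sigma)$. Let $V_c$ be the image of the minimal idempotent at $c$. Every mapping class of $\Sigma$ has a representative preserving $\Sigma^\circ$. It induces an algebra automorphism of $R$, so it permutes the minimal idempotents.

Finally, a simple object of $\cE$ is purely even or purely odd. The function associated with the $\omega$-colored curve $\gamma$ is therefore
$$c\longmapsto\frac1{|G|}\sum_Y\operatorname{sdim}(Y)\operatorname{str}_Y c(\gamma)
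=\frac1{|G|}\sum_Y\dim(Y)\operatorname{tr}_Y c(\gamma)=\delta_{c(\gamma),1}.\qedhere$$
\end{proof}

\subsection{A handle with trivial holonomy}
\begin{definition}
The \textbf{untwisted coend} of $(\cA,\cE)$ is the subobject $\cL^0=\lambda\cdot\cL_{\cE'}$ of $\cL$.
\end{definition}

\begin{proposition}\label{prop:handle}
Suppose that $\theta_{\cL^0}^{\,n}=\id$. Let $a,b\subset\Sigma^\circ$ be simple closed curves meeting transversely in one point. Let $\tau$ be the Dehn twist along the boundary of a regular neighborhood of $a\cup b$. Then $\tau^n$ acts by a scalar on every $V_c$ with $c(a)=c(b)=1$.
\end{proposition}
\begin{proof}
Choose a handlebody $H=H_1\cup_DH'$ bounding $\Sigma$, where $H_1$ is a solid torus with meridian $a$ and longitude $b$, and $D$ is a separating disk. Then $\tau$ is the twist along $\partial D$.

Take a graph in $H$ with a projective edge. Drag this edge through $D$ and fuse parallel strands. The graph then meets $D$ in a single strand, colored by a projective object $P$. Inside $H_1$ it consists of a coupon $P\to X^*\otimes X$, with the two $X$-legs joined along the core. Moving a coupon around the core is the dinaturality relation in $X$. Since $P$ is projective,
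$$\int^{X}\Hom(P,X^*\otimes X)\simeq\Hom(P,\cL).$$
By (T2), the space $V(\Sigma)$ is thus spanned by vectors $[\varphi,y]$, where $\varphi\in\Hom(P,\cL)$ and $y$ is a graph in $H'$ with one $P$-colored end on $D$.

The operator $e_a$ inserts $e_X$ on the core. By Lemma \ref{lem:projector}, it replaces $X$ by an object of $\cE'$, and so replaces $\varphi$ by a morphism with image in $\cL_{\cE'}$. The operator $e_b$ then adds an $\omega$-colored loop parallel to the core, which multiplies this morphism by $\lambda$. Hence $e_be_aV(\Sigma)$ is spanned by vectors $[\varphi,y]$ with $\im\varphi\subseteq\cL^0$.

The twist $\tau$ extends to $H$ as a full twist along $D$. Up to a global scalar it sends $[\varphi,y]$ to $[\varphi\circ\theta_P^{\pm1},y]$. If $\im\varphi\subseteq\cL^0$, naturality gives $\varphi\circ\theta_P^{\,n}=\theta_{\cL^0}^{\,n}\circ\varphi=\varphi$. So $\tau^n$ is a scalar on $e_be_aV(\Sigma)$. This space contains $V_c$ by Proposition \ref{prop:sectors}.
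\end{proof}

The pigeonhole argument in the next lemma follows Dunfield and Thurston \cite[Sec.~6]{DT}.
\begin{lemma}\label{lem:pigeon}
Let $c:\pi\to G$ be a homomorphism. Suppose that $g\geq2|G|-1$, or that $G$ is abelian and generated by fewer than $g$ elements. Then there are simple closed curves $a,b\subset\Sigma^\circ$, meeting transversely in one point, with $c(a)=c(b)=1$.
\end{lemma}
\begin{proof}
Put $m=|G|$. Suppose we are given $m$ disjoint one-holed tori in a connected subsurface, the $i$-th containing curves $\alpha_i,\beta_i$ which meet once. Join the $\beta_i$ to a base point by disjoint arcs avoiding all the $\alpha_j$. A neighborhood of the $\beta_i$ and of these arcs is a disk with $m$ holes. Let $x_1,\dots,x_m$ be the standard generators of its fundamental group. Two of the $m+1$ elements $c(x_1\cdots x_i)$, $0\leq i\leq m$, coincide. So $c(x_{i+1}\cdots x_j)=1$ for some $i<j$. This product is represented by a simple closed curve which meets $\alpha_j$ once.

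In particular, every subsurface of genus at least $m$ contains a one-holed torus with a non-separating curve of trivial holonomy. Removing this torus lowers the genus by one. If $g\geq2m-1$ we can do so $m$ times. We obtain $m$ disjoint tori as above with $c(\alpha_i)=1$ for all $i$. Applying the first paragraph to them gives a curve $b$ of trivial holonomy meeting some $a=\alpha_j$ once.

Now let $G$ be abelian with $r<g$ generators. Then $c$ lifts to a homomorphism $H_1(\Sigma^\circ;\mathbb Z)\to\mathbb Z^r$. The group $\mathrm{Sp}_{2g}(\mathbb Z)$ is transitive on primitive vectors. By induction on $r$, some element of it moves the $r$ components of the lift into the first $r$ handles. This element is realized by a mapping class, and the last handle provides $a$ and $b$.
\end{proof}

\subsection{The criterion}
\begin{theorem}\label{thm:criterion}
Suppose that $\theta_{\cL^0}$ has finite order. Let $g\geq2$ satisfy one of the two conditions of Lemma \ref{lem:pigeon}. Then for every infinite normal subgroup $J$ of $\Mod(\Sigma_g)$, the group $J\cap\ker\rho_g$ contains a non-abelian free group generated by pseudo-Anosov classes.
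\end{theorem}
\begin{proof}
By Proposition \ref{prop:sectors}, there is a torsion-free subgroup $\Gamma$ of finite index which preserves every $V_c$. For $V_c\neq0$, let $N_c$ be the kernel of $\Gamma\to\PGL(V_c)$. It is normal in $\Gamma$. By Lemma \ref{lem:pigeon} and Proposition \ref{prop:handle}, it contains a non-zero power of the Dehn twist along the boundary of a one-holed torus. This curve is essential because $g\geq2$, so $N_c\neq1$.

By Lemma \ref{lem:long}, the finite intersection $N=J\cap\Gamma\cap\bigcap_cN_c$ is non-trivial, and so is $[N,N]$. Linear lifts of elements of $N$ act by a scalar on each $V_c$, so they commute with one another. Hence $[N,N]\subseteq\ker\rho_g$. We conclude by applying Lemma \ref{lem:long} to $[N,N]$.
\end{proof}

\section{The untwisted coend is semisimple}\label{sec:coend}
In this section $\cA$ is a modular category of fermionic type, and $\cE=\cE_\cA$. Let $\cU$ be the full subcategory of objects all of whose composition factors lie in $\cE$. It is a tensor subcategory, and it contains $P_\unit$.

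\subsection{The subcategory generated by the unit's projective cover}
\begin{lemma}\label{lem:symmetric}
We have $\cU\subseteq\cE'$. In particular $\cE$ is symmetric. Its twist is trivial.
\end{lemma}
\begin{proof}
The object $P_\unit$ is indecomposable and has the composition factor $\unit\in\cE'$. By Lemma \ref{lem:projector} it lies in $\cE'$. Its composition factors generate $\cE$, so $\cE\subseteq\cE'$. The same lemma now gives $\cU\subseteq\cE'$.

The endomorphism $\theta_{P_\unit}$ of an indecomposable object has a single eigenvalue, which is $\theta_\unit=1$. So the generators of $\cE$ have trivial twist. On a symmetric category the twist is multiplicative, so it is trivial on $\cE$.
\end{proof}

Thus Section \ref{sec:sectors} applies to $\cE\simeq\Rep(G,z)$. Call an object $Y$ \textbf{short} if there is an exact sequence $0\to Y_0\to Y\to Y_1\to0$ with $Y_0,Y_1\in\cE$.

\begin{lemma}\label{lem:short}
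Every object of $\cU$ is a subquotient of a direct sum of tensor products of short objects.
\end{lemma}
\begin{proof}
Let $O\in\cE$ be the algebra of functions on $G/\langle z\rangle$. The category $\cU_O$ of $O$-modules in $\cU$ is a finite tensor category, the de-equivariantization of $\cU$ \cite[Sec.~8.23]{EGNO}. A simple $O$-module is a quotient of $X\otimes O$, where $X$ is any simple subobject of its underlying object. So it lies in $\cE_O$, which is $\Vect$ if $z=1$ and $\sVect$ otherwise.

By (C4), $\cU_O$ is $\Vect$ or the category of supermodules over some $\Lambda(x_1,\dots,x_n)$. The regular module of the latter is the tensor product of the two-dimensional modules $\Lambda(x_i)$. In both cases, every object of $\cU_O$ is a quotient of a sum of objects $M_1\otimes_O\dots\otimes_OM_r$ with each $M_i$ of length at most two.

As objects of $\cU$ the $M_i$ are short, and $M_1\otimes_O\dots\otimes_OM_r$ is a quotient of $M_1\otimes\dots\otimes M_r$. It remains to note that every $X\in\cU$ is a subobject of the $O$-module $X\otimes O$.
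\end{proof}

\subsection{An exterior algebra}
Objects of $\cE$ and of $\cE'$ have trivial double braiding. By dinaturality with respect to the braiding, $\cL_\cE$ is central in $\cL_{\cE'}$. By \eqref{eq:integral}, $\lambda$ is then a central idempotent of $\cL_\cU$, and $(1-\lambda)\cL_\cU$ is the ideal generated by the augmentation ideal of the sub-bialgebra $\cL_\cE$. It is therefore a bi-ideal, and
$$K=\cL_\cU/(1-\lambda)\cL_\cU\ \simeq\ \lambda\cdot\cL_\cU$$
is a bialgebra in $\cA$. The image of $\cL_\cE$ in $K$ is the unit subobject $\unit\subseteq K$. Write $K^+$ for the kernel of the counit.

\begin{proposition}\label{prop:K}
The object $K$ lies in $\cE$, and the ideal $K^+$ is nilpotent.
\end{proposition}
\begin{proof}
Let $0\to Y_0\to Y\to Y_1\to0$ be a short object. Let $j:Y^*\otimes Y\to K$ be induced by $\iota_Y$, and put $C=\unit+\im j$.

By dinaturality, $\iota_Y$ maps $Y^*\otimes Y_0$ into $\im\iota_{Y_0}$, and $Y_1^*\otimes Y$ into $\im\iota_{Y_1}$. So $j$ maps both of these subobjects into $\unit$. The induced map $\bar\jmath:Y^*\otimes Y\to K/\unit$ therefore factors through
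$$(Y^*\otimes Y)\big/(Y^*\otimes Y_0+Y_1^*\otimes Y)=Y_0^*\otimes Y_1\ \in\cE .$$
The counit splits the inclusion of $\unit$. Hence $C=\unit\oplus W_Y$, where $W_Y=C\cap K^+$ is a quotient of $Y_0^*\otimes Y_1$ and lies in $\cE$.

We claim that $W_Y$ is primitive. The coproduct is given by
$$\Delta\circ j=(j\otimes j)\circ(\id_{Y^*}\otimes\operatorname{coev}_Y\otimes\id_Y).$$
After projection to $(K/\unit)\otimes(K/\unit)$, the coevaluation enters only through the composite $\unit\to Y\otimes Y^*\to Y_1\otimes Y_0^*$. This composite is adjoint to $Y_0\to Y\to Y_1$, which is zero. By the counit axiom, $\Delta=\id\otimes1+1\otimes\id$ on $W_Y$, as claimed.

By Lemma \ref{lem:short} and \eqref{eq:coeff}, the algebra $K$ is generated by the sum $W$ of the subobjects $W_Y$. We have $W\in\cE$. As $K$ has finite length, it is a quotient of a finite sum of tensor powers of $W$. So $K\in\cE$.

Apply the symmetric fiber functor $\cE\to\sVect$. Then $K$ becomes a finite-dimensional super bialgebra generated by primitive elements. In characteristic zero, the powers of a non-zero even primitive element are linearly independent. So all primitive elements of $K$ are odd. The anticommutator of two of them is even and primitive, hence zero. Thus $K$ is a quotient of the exterior algebra on $W$, and $K^+$ is nilpotent.
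\end{proof}

This exterior algebra is the reason for the name ``fermionic type''.

\subsection{The simple objects of the centralizer}
Let $\cS$ be the tensor subcategory generated by the simple objects of $\cE'$. We have $\cE\subseteq\cS\subseteq\cE'$. If $X$ is simple, $P_\unit\otimes X$ is projective and surjects onto $X$. Hence
\begin{equation}\label{eq:generation}
\text{every object of $\cE'$ is a quotient of a sum of objects $P_\unit\otimes X$ with $X\in\cS$.}
\end{equation}

\begin{lemma}\label{lem:centralize}
The subcategories $\cS$ and $\cU$ centralize each other. An object which centralizes both lies in $\cE$.
\end{lemma}
\begin{proof}
Let $Z\in\cE'$ be simple. The idempotent $\lambda$ acts on $Z$ by $e_Z=\id_Z$, so the action of $\cL_\cU$ on $Z$ factors through $K$. The image $Z\cdot K^+$ is a subobject of $Z$. It is not all of $Z$, because $K^+$ is nilpotent. So it is zero, and $\cL_\cU$ acts on $Z$ through the counit. This means $Z\in\cU'$, and therefore $\cS\subseteq\cU'$.

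By \eqref{eq:generation}, an object centralizing $\cS$ and $\cU$ centralizes $\cE'$. By (C1) it lies in $\cE''=\cE$.
\end{proof}

\begin{theorem}\label{thm:semisimple}
Let $\cA$ be of fermionic type. Then $\cE_\cA$ is symmetric with trivial twist, the category $\cS$ is semisimple, and $\cL^0\in\cS$. In particular the twist of $\cL^0$ has finite order.
\end{theorem}
\begin{proof}
The first statement is Lemma \ref{lem:symmetric}.

Let $Q$ be the projective cover of $\unit$ in the finite tensor category $\cS$. Its top is $\unit$, so it is a quotient of $P_\unit$, and $Q\in\cS\cap\cU$. By Lemma \ref{lem:centralize}, $Q$ centralizes both $\cU$ and $\cS$, and so $Q\in\cE$. As $\cE$ is semisimple, $Q=\unit$. A tensor category with projective unit is semisimple, so $\cS$ is a fusion category.

By \eqref{eq:generation} and \eqref{eq:coeff} we have $\cL_{\cE'}=\cL_\cU\cdot\cL_\cS$. Hence
$$\cL^0=(\lambda\cdot\cL_\cU)\cdot\cL_\cS$$
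is a quotient of $K\otimes\cL_\cS$. By Proposition \ref{prop:K}, $K\in\cE\subseteq\cS$. So $\cL^0\in\cS$, and its twist has finite order by (C2).
\end{proof}

\section{Kernels of non-semisimple WRT representations}
\subsection{The main theorem}
\begin{theorem}\label{thm:main}
Let $\cA$ be a modular category of fermionic type. The Frobenius--Perron dimension $d$ of $\cE_\cA$ is an integer. Let $g\geq \max(2,2d-1)$.
\begin{enumerate}
\item For every infinite normal subgroup $J$ of $\Mod(\Sigma_g)$, the group $J\cap\ker\rho_g$ contains a non-abelian free group generated by pseudo-Anosov classes.
\item If $\cA$ is not semisimple, the Dehn twist along every essential simple closed curve has infinite order under $\rho_g$.
\end{enumerate}
If the composition factors of $P_\unit$ are invertible, and the group they generate has $r$ generators, the same conclusions hold for $g\geq\max(2,r+1)$.
\end{theorem}
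\begin{proof}
We have $\cE_\cA\simeq\Rep(G,z)$, so $d=|G|$. Part 1 follows from Theorems \ref{thm:criterion} and \ref{thm:semisimple}. If the composition factors of $P_\unit$ are invertible, then $G$ is the dual of the abelian group they generate, and the second condition of Lemma \ref{lem:pigeon} applies.

We prove part 2, for all $g\geq2$. First we show that $\theta_{P_\unit}$ has infinite order. It is unipotent, so we only have to exclude that it is the identity. Suppose it is. By Lemma \ref{lem:symmetric}, the twist is then trivial on $P_\unit\otimes X$ for all $X\in\cE$. Every object of $\cU$ is a quotient of such an object, so $\theta=\id$ on $\cU$, and $\cU$ is symmetric. By Lemma \ref{lem:centralize} we get $\cU\subseteq\cE$. Then $P_\unit=\unit$ and $\cA$ is semisimple, a contradiction.

By (C5) there is a simple projective object $X$. It is also injective, so it spans a block on its own, and $X^*\otimes X$ is a direct summand of $\cL$. This summand is projective and surjects onto $\unit$, and so do its tensor powers. Hence $P_\unit$ is a direct summand of $\cL^{\otimes k}$, and $\theta_{\cL^{\otimes k}}$ has infinite order, for every $k\geq1$.

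We conclude with the two main theorems of \cite{MW}. The projective order of a non-separating twist is the order of $\theta$. The projective order of a twist separating $\Sigma_g$ into pieces of genus $k$ and $g-k$ is the smaller of the orders of $\theta$ on $\cL^{\otimes k}$ and on $\cL^{\otimes(g-k)}$. The second theorem is stated there for the canonical end, which is dual to $\cL$ and gives the same orders.
\end{proof}

\subsection{Examples}\label{ssec:examples}
\begin{example}[Symplectic fermions]
In the symplectic fermion categories \cite{DR, FGR}, the object $P_\unit$ is a Grassmann algebra. Its composition factors are the unit and the odd line. So these categories are of fermionic type, with $G=\mathbb Z/2$. For every $g\geq2$, the representation $\rho_g$ has infinite kernel, and this kernel contains no non-trivial power of a Dehn twist.
\end{example}

\begin{example}[Doubles of triangular Hopf algebras]
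Let $\cC$ be a finite symmetric tensor category, for instance the modules over a finite-dimensional triangular Hopf algebra. By \cite{Del}, see also \cite[Sec.~9.11]{EGNO}, it is the category of modules over an exterior algebra $\Lambda(W)$ in some $\cB=\Rep(\Gamma,z)$, with $W$ odd. Suppose that its Drinfeld center $\cA$ is given a ribbon structure, so that $\cA$ is modular.

The centralizer $\cB'\subseteq\cA$ is the category of Yetter--Drinfeld modules over $\Lambda(W)$ in $\cB$ \cite{LW}. As $\Lambda(W)$ is commutative and cocommutative in $\cB$, these are the modules over $\Lambda(W\oplus W^*)$ in $\cB$. So the simple objects of $\cB'$ lie in $\cB$. By Lemma \ref{lem:projector} we have $P_\unit\in\cB'$. Hence $\cE_\cA\subseteq\cB$, and $\cA$ is of fermionic type. The representation $\rho_g$ is unfaithful for $g\geq\max(2,2|\Gamma|-1)$, whatever the size of $W$.
\end{example}

\begin{example}[Products and gauging]
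Semisimple modular categories are of fermionic type. The class is closed under Deligne products, since $\cE_{\cA_1\boxtimes\cA_2}=\cE_{\cA_1}\boxtimes\cE_{\cA_2}$.

It is also closed under gauging a finite group $\Gamma$. Indeed, suppose that $\cA$ contains a Tannakian subcategory $\Rep(\Gamma)$ whose centralizer is the equivariantization $\cA_0^\Gamma$ of a category $\cA_0$ of fermionic type. The subcategory $\cE_{\cA_0}$ is preserved by every tensor autoequivalence, so $(\cE_{\cA_0})^\Gamma$ is a fusion subcategory of $\cA$. By Lemma \ref{lem:projector}, $P_\unit$ lies in $\cA_0^\Gamma$. There it is a summand of the object induced from the projective cover of the unit of $\cA_0$. So its composition factors lie in $(\cE_{\cA_0})^\Gamma$, and $\cA$ is of fermionic type.
\end{example}

\small
\begin{thebibliography}{DGGPR2}
\bibitem[DR]{DR} A.~Davydov and I.~Runkel, \emph{$\mathbb Z/2\mathbb Z$-extensions of Hopf algebra module categories by their base categories}, Adv. Math. 247 (2013).
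\bibitem[Del]{Del} P.~Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).
\bibitem[DGGPR]{DGGPR} M.~De Renzi, A.~Gainutdinov, N.~Geer, B.~Patureau-Mirand and I.~Runkel, \emph{3-dimensional TQFTs from non-semisimple modular categories}, Selecta Math. 28 (2022).
\bibitem[DGGPR2]{DGGPR2} M.~De Renzi, A.~Gainutdinov, N.~Geer, B.~Patureau-Mirand and I.~Runkel, \emph{Mapping class group representations from non-semisimple TQFTs}, Commun. Contemp. Math. 25 (2023).
\bibitem[DT]{DT} N.~Dunfield and W.~Thurston, \emph{Finite covers of random 3-manifolds}, Invent. Math. 166 (2006).
\bibitem[EG]{EG} P.~Etingof and S.~Gelaki, \emph{Finite dimensional quasi-Hopf algebras with radical of codimension 2}, Math. Res. Lett. 11 (2004).
\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, AMS, 2015.
\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).
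\bibitem[EO]{EO} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. 4 (2004).
\bibitem[FGR]{FGR} V.~Farsad, A.~Gainutdinov and I.~Runkel, \emph{The symplectic fermion ribbon quasi-Hopf algebra and the $SL(2,\mathbb Z)$-action on its centre}, arXiv:1706.08164.
\bibitem[GR]{GR} A.~Gainutdinov and I.~Runkel, \emph{Projective objects and the modified trace in factorisable finite tensor categories}, Compos. Math. 156 (2020).
\bibitem[Ha\"i]{Hai} B.~Ha\"ioun, \emph{Non-semisimple WRT at the boundary of Crane--Yetter}, arXiv preprint, March 2025.
\bibitem[Iva]{Iva} N.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, AMS, 1992.
\bibitem[Ker]{Ker} T.~Kerler, \emph{Homology TQFT's and the Alexander--Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory}, Canad. J. Math. 55 (2003).
\bibitem[KL]{KL} T.~Kerler and V.~Lyubashenko, \emph{Non-semisimple topological quantum field theories for 3-manifolds with corners}, Lecture Notes in Math. 1765, Springer, 2001.
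\bibitem[LW]{LW} R.~Laugwitz and C.~Walton, \emph{Constructing non-semisimple modular categories with relative monoidal centers}, arXiv:2010.11872.
\bibitem[Lon]{Long} D.~Long, \emph{A note on the normal subgroups of mapping class groups}, Math. Proc. Cambridge Philos. Soc. 99 (1986).
\bibitem[Lyu]{Lyu} V.~Lyubashenko, \emph{Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity}, Comm. Math. Phys. 172 (1995).
\bibitem[MW]{MW} L.~M\"uller and L.~Woike, \emph{The Dehn twist action for quantum representations of mapping class groups}, arXiv:2311.16020.
\bibitem[Shi]{Shi} K.~Shimizu, \emph{Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019).
\bibitem[Suz]{Suz} M.~Suzuki, \emph{The Magnus representation of the Torelli group $\mathcal I_{g,1}$ is not faithful for $g\geq2$}, Proc. Amer. Math. Soc. 130 (2002).
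\end{thebibliography}
\end{document}
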